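\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\sat}{\operatorname{sat}}
\newcommand{\Msat}{\sat_g}
\newcommand{\msat}{\sat'_g}
\newcommand{\size}[1]{\left\vert #1\right\vert}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\walk}[1]{\langle #1\rangle}

\title{The Game Saturation Number of the $4$-Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\it $C_4$-saturation game} on $K_{n,n}$, two players take turns
choosing edges, never completing a $4$-cycle, until no edge can be chosen.
{\it Max} wants a long game and {\it Min} a short one.  Carraher, Kinnersley,
Reiniger, and West proved that Max can force
$\frac1{10.4}n^{13/12}-O(n^{35/36})$ moves, no matter who starts.  We give a
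simpler proof that yields the stronger bound $\frac1{13}n^{4/3}-O(n)$.  Max
builds one fixed tree, and a direct count shows that every saturated graph
containing this tree is large.  The same argument forces $\Omega(n^{4/3})$
moves on $K_n$.
\end{abstract}

\baselineskip16pt

\section{Introduction}

How many edges can a maximal $F$-free subgraph of a graph $H$ have?  Such a
subgraph is {\em $F$-saturated relative to $H$}: it contains no copy of $F$,
but it acquires one when any further edge of $H$ is added.  The largest and
smallest possible sizes can be far apart.  For the $4$-cycle $C_4$ in
$K_{n,n}$, the smallest is linear in $n$, while the largest has order
$n^{3/2}$~\cite{KST}.  It is then natural to ask what size results when two
players with opposite aims build the subgraph together.

\begin{definition}
The {\em $F$-saturation game} on $H$ begins with the edgeless graph on $V(H)$.
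Two players, {\em Max} and {\em Min}, take turns adding an edge of $H$ that
does not complete a copy of $F$, and play stops when there is no such edge.
Max tries to make the final number of edges large, and Min tries to make it
small.  Under optimal play this number is $\Msat(F;H)$ if Max has the first
move and $\msat(F;H)$ if Min has it.
\end{definition}

F\"uredi, Reimer, and Seress~\cite{FRS} began the subject with the case of
triangles in $K_n$.  They proved a lower bound of order $n\log n$ by having Max
build a large matching and showing that saturated graphs containing it have
many edges.  Pra{\l}at and Verstra\"ete~\cite{PV} recently raised the bound to
order $n(\log n)^2/\log\log n$.  For games forbidding other families of cycles,
see~\cite{EMMMRS,Spi}.

Carraher, Kinnersley, Reiniger, and West~\cite{CKRW} studied the bipartite
counterpart of the triangle game.  Their main theorem is
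\begin{equation}\label{old}
\Msat(C_4;K_{n,n}),\ \msat(C_4;K_{n,n})\ \ge\
\tfrac1{10.4}\,n^{13/12}-O(n^{35/36}).
\end{equation}
(This is the form in their preprint; the journal version has leading
coefficient $\frac1{21}$.)  We know of no later improvement or other proof.
In their argument, Max uses isolated vertices to grow about $\sqrt{n/3}$
disjoint stars with centers in each partite set.  Saturation forces many paths
of length $3$ between the leaves, and these are counted by their central edges.
Since one edge may be central in linearly many of the paths, the proof must
then separate the vertices by a degree threshold and apply a bound on the
extremal number of $C_4$ to those of high degree.

In Section~\ref{bipsec}, we prove that both game values are at least
$\frac1{13}n^{4/3}-O(n)$, which implies~\eqref{old}.  We take from~\cite{CKRW}
the idea of growing stars from isolated vertices and counting paths between
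their leaves.  Our change is to use fewer and larger stars and to join their
centers to the ends of a single edge.  A path through a center can then be
counted by one of its {\em end} edges.  No degree threshold or extremal theorem
is needed; we use only that two vertices in a $C_4$-free graph have at most one
common neighbor.  In Section~\ref{Knsec}, we carry the argument over to $K_n$.

\section{The $C_4$-saturation game on $K_{n,n}$}\label{bipsec}

For a positive integer $k$, form a tree $T_k$ as follows.  Start with an edge
$pq$.  Attach a set $U$ of $k$ new vertices to $p$ and a set $W$ of $k$ new
vertices to $q$.  Finally, attach $k^2$ leaves to each vertex of $U\cup W$,
which we call their {\em parent}.  Let $A$ and $B$ be the sets of leaves with
parents in $U$ and in $W$, respectively.  The layers of $T_k$ and their sizes
are
\[
\underbrace{A}_{k^3}\ \text{---}\ \underbrace{U}_{k}\ \text{---}\ p\
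\text{---}\ q\ \text{---}\ \underbrace{W}_{k}\ \text{---}\
\underbrace{B}_{k^3}.
\]
Thus $A$ and $B$ lie in opposite partite sets, and each partite set of $T_k$
has $k^3+k+1$ vertices.  We first bound the size of a saturated graph that
contains $T_k$, and then we show that Max can build $T_k$.

\begin{lemma}\label{count}
If $G$ is $C_4$-saturated relative to $K_{n,n}$ and contains $T_k$, then
$\size{E(G)}\ge k^4/3$.
\end{lemma}
\begin{proof}
Let $m=\size{E(G)}$.  A {\it link} is a walk $\walk{a,y,x,b}$ in $G$ with
$a\in A$ and $b\in B$.  Every $a\in A$ is joined to every $b\in B$ by a link:
if $ab\in E(G)$, then take $\walk{a,b,a,b}$, and otherwise adding $ab$ would
complete a $4$-cycle.  Hence there are at least $k^6$ links.

Every link has at least one of the three types below.  We show that at most
$k^2m$ links have each type, so that $k^6\le 3k^2m$, as desired.  When we
choose an edge of a link, the bipartition of $G$ tells us which end is which.

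{\it Type 1: $y\notin U$ and $x\notin W$.}  Choose the edge $yx$, in at most
$m$ ways.  The vertex $y$ shares at most one neighbor with each of the $k$
vertices of $U$, so there are at most $k$ choices for $a$.  Likewise, there are
at most $k$ choices for $b$.

{\it Type 2: $y\in U$.}  Choose the edge $xb$, in at most $m$ ways.  We have
$x\ne p$, since an edge $pb$ would form a $4$-cycle with $q$ and the parent of
$b$.  Because $p$ is adjacent to all of $U$, no other vertex has two neighbors
in $U$.  Applied to $x$, this determines $y$.  Applied to $a$, it shows that
$y$ is the parent of $a$, which leaves $k^2$ choices for $a$.

{\it Type 3: $x\in W$.}  This is symmetric to Type 2, starting with the edge
$ay$.
\end{proof}

\begin{theorem}\label{main}
If $n\ge3(k^3+k+1)$, then $\Msat(C_4;K_{n,n})$ and $\msat(C_4;K_{n,n})$ are at
least $k^4/3$.  Consequently, both are at least $\frac1{13}n^{4/3}-O(n)$.
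\end{theorem}
\begin{proof}
Let $t=k^3+k+1$.  Max grows a copy of $T_k$ one edge at a time.  The first edge
joins two isolated vertices, and each later edge joins the current tree to an
isolated vertex.  Such moves create no cycle, so they are legal.

Max needs $2t-1$ moves.  Until they are done, Min has made at most $2t-1$
moves, each touching one vertex in each partite set, and Max has touched at
most $t$ vertices in each partite set.  Since $n\ge3t$, both partite sets still
have isolated vertices.  Hence the game has not ended and Max can continue.
Once the tree is complete, Max plays arbitrarily, and Lemma~\ref{count} applies
to the final graph.

For $n\ge24$, we may take $k=\floor{(n/3)^{1/3}}-1$, since then
$k^3+k+1\le(k+1)^3\le n/3$.  This gives $k^4/3\ge 3^{-7/3}n^{4/3}-O(n)$, and
$3^{7/3}<13$.
\end{proof}

The bound in Theorem~\ref{main} exceeds $n^{13/12}$ for all large $n$,
so~\eqref{old} follows, for either starting player.

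\section{The $C_4$-saturation game on $K_n$}\label{Knsec}

On the complete graph, only the constants change.

\begin{theorem}
Both $\Msat(C_4;K_n)$ and $\msat(C_4;K_n)$ are at least
$\frac1{66}n^{4/3}-O(n)$.
\end{theorem}
\begin{proof}
For $n\ge48$, let $k=\floor{(n/6)^{1/3}}-1$ and $t=k^3+k+1$, so $n\ge6t$.  Max
grows $T_k$ as in Theorem~\ref{main}.  Until it is complete, at most
$2t+2(2t-1)\le n-2$ vertices have been touched, so the isolated vertices that
Max needs are available.

Let the final graph have $m$ edges.  As in Lemma~\ref{count}, it has at least
$k^6$ links.  The upper bound on the number of links of each type used the
bipartition only to tell apart the ends of the chosen edge.  Allowing both
orders yields $k^6\le 6k^2m$.  Hence $m\ge k^4/6\ge 6^{-7/3}n^{4/3}-O(n)$, and
$6^{7/3}<66$.
\end{proof}

On both host graphs, the length of the game now lies between $\Omega(n^{4/3})$
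and the bound $O(n^{3/2})$ from~\cite{KST}.  For comparison, it is noted
in~\cite{CKRW} that a result of Bennett and Bohman~\cite{BB} gives
$\Omega(n^{4/3}(\log n)^{1/3})$ moves on $K_{n,n}$ when both players move at
random.  We close by asking whether Min can hold $\Msat(C_4;K_{n,n})$ to
$n^{4/3+o(1)}$, or even to $o(n^{3/2})$.

\end{document}
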